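# Real characters and the boundary slopes near a Seifert fibered surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a hyperbolic knot in $S^3$ whose exterior contains no closed essential surface. We show that if an integral surgery $r$ on $K$ is a small Seifert fibered space, then either both $r-1$ and $r+1$ are exceptional, or $K$ has a non-integral boundary slope between them. For these knots, this proves the prediction of Ichihara and Mattman that the exceptional slopes are bounded, up to rounding, by boundary slopes that are non-integral or toroidal.

The proof compares the number of $\mathrm{SL}_2(\mathbb C)$ characters of a Dehn filling with a signed count of its $\mathrm{SU}_2$ and $\mathrm{SL}_2(\mathbb R)$ characters. The two agree for a Seifert fibered filling and differ for a hyperbolic one. Between boundary slopes, their difference is an affine function of the filling class.

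## 1. Introduction

A slope $r\in\mathbb Q$ on a hyperbolic knot $K\subset S^3$ is *exceptional* if $r$-surgery is not hyperbolic. Reducible and toroidal surgeries occur along boundary slopes of essential surfaces. A small Seifert fibered surgery comes with no such surface, yet in all known examples there is a boundary slope on each side of it. Motegi asked whether this always happens [Mat].

Ichihara and Mattman conjectured that it does, and proposed a more specific rule [IM, Conjectures 1 and 2]. Call a boundary slope *NIT* if it is non-integral or toroidal. Their second conjecture has two assertions. The first is that there are NIT slopes $b_1\le b_2$ with all exceptional slopes in $[\lfloor b_1\rfloor,\lceil b_2\rceil]$. The second is that the integers between $b_1$ and $b_2$ are exceptional. We prove the first assertion when $K$ is *small*, meaning that its exterior contains no closed essential surface.

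**Theorem 1.1.** *Let $K$ be a small hyperbolic knot with an exceptional slope. Then $K$ has non-integral or toroidal boundary slopes $b_1\le b_2$ such that every exceptional slope lies in $[\lfloor b_1\rfloor,\lceil b_2\rceil]$.*

This follows from a statement about one surgery at a time. Here, a manifold is *small Seifert* if it has a Seifert fibration over $S^2$ with at most three exceptional fibers.

**Theorem 1.2.** *Let $K$ be a small hyperbolic knot, and suppose that surgery along $r\in\mathbb Z$ is small Seifert. Then either $K$ has a non-integral boundary slope in $(r-1,r+1)$, or both $r-1$ and $r+1$ are exceptional.*

Each alternative occurs without the other. The figure-eight knot has only integral boundary slopes, and its Seifert slopes $\pm1,\pm2,\pm3$ all have exceptional neighbors. The pretzel knot $P(-3,3,4)$ has exceptional slopes $0$ and $1$, the latter Seifert, and it has boundary slope $8/5$; see [IM, §2].

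The closest earlier result is due to Dunfield [Dun]: a *cyclic* surgery $r$ on a small hyperbolic knot forces a non-integral boundary slope in $(r-1,r+1)$. Ishikawa, Mattman, and Shimokawa [IMS] found boundary slopes near finite and Seifert slopes. In the Seifert case their bound depends on the number of characters of the filling, and the slope they find need not be NIT. The conjectures were verified in [IM] for alternating knots, Montesinos knots, certain torti-rational knots, and knots triangulated by at most seven tetrahedra.

### 1.1 Applications

Let $r_m$ and $r_M$ be the least and greatest boundary slopes of $K$. For any hyperbolic knot, cyclic slopes lie within $1/2$ of $[r_m,r_M]$ by [Mat], and finite slopes lie within $5/2$ of it by [IM]. For small knots, Theorem 1.1 answers Motegi's question up to rounding for all exceptional slopes.

**Corollary 1.3.** *Every exceptional slope of a small hyperbolic knot lies in $[\lfloor r_m\rfloor,\lceil r_M\rceil]$. In particular, Motegi's question has a positive answer whenever $r_m$ and $r_M$ are integers.*

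We can also produce toroidal surgeries from Seifert ones.

**Corollary 1.4.** *Suppose all boundary slopes of a small hyperbolic knot are integers. Then all its exceptional slopes are integers, and every maximal run of consecutive exceptional integers begins and ends with a toroidal slope.*

### 1.2 Sketch of the proof

The characters of a filling are the zeros of a function $F_\alpha$ on the character curve $X$ of the knot. Their number can be read off from the ideal points of $X$, as in [CGLS]. It is affine in $\alpha$ as long as $\alpha$ crosses no boundary slope.

The real points of $X$ come from $\mathrm{SU}_2$ and $\mathrm{SL}_2(\mathbb R)$. Together they form an oriented cycle, so the *signed* number of real zeros of $F_\alpha$ is affine too. Heusener [Heu] oriented the $\mathrm{SU}_2$ part, and Dubois [Dub] related his orientation to Reidemeister torsion. That the $\mathrm{SL}_2(\mathbb R)$ part continues it through the elliptic reducible characters is due to Dunfield and Rasmussen [DR]. We use their resolution of these points, which builds on [FK]. We redo the argument because we need hyperbolic meridians and an algebraic formula for the orientation.

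The difference of the two counts is nonnegative, and it is positive for a hyperbolic filling. It vanishes for a small Seifert filling, where all characters are real and have the same sign. For $\mathrm{SU}_2$ characters of Brieskorn spheres, this agreement of signs goes back to Fintushel and Stern [FS]. A nonnegative affine function that vanishes at $r$ also vanishes at $r\pm1$, which gives Theorem 1.2. Some extra care is needed when $r\pm1$ are themselves boundary slopes.

### 1.3 Open problems

We do not settle the conjectures of [IM] in full.

1. Do our theorems hold for knots that are not small? At an ideal point detecting a closed surface, the real characters may fail to form a cycle.
2. We prove nothing about the second assertion of [IM, Conjecture 2].
3. Can the rounding in Corollary 1.3 be removed? A proof would have to distinguish $S^3$ from lens spaces. The pretzel knot $P(-2,3,7)$ has boundary slopes $0,16,37/2,20$, a lens space surgery at $18$, and a small Seifert surgery at $17$ [HO, BH]. Regard its exterior as that of a knot in the lens space, with slope coordinate $1/(18-r)$. Then the Seifert slope is $1$, while the greatest boundary slope is $1/2$.

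### 1.4 Plan of the paper

Section 2 collects background. Section 3 turns the real characters into a cycle, and Section 4 computes its orientation at a Seifert filling. Section 5 compares the two counts, and Section 6 deduces the results above.

## 2. Background on slopes and character varieties

Throughout, $K$ is a small hyperbolic knot with exterior $M$ and group $\pi$. We write the peripheral group $P=\langle\mu,\lambda\rangle$ additively, and $M(\alpha)$ is the filling along a primitive class $\alpha$. A boundary slope is *strict* if it bounds a connected essential surface that is not a fiber. There are finitely many boundary slopes [Hat].

### 2.1 Boundary slopes of small knots

Since $M$ is small and hyperbolic, [CGLS, Theorem 2.0.3] says:

> If $\alpha$ is a boundary slope, then $M(\alpha)$ is Haken or is a connected sum of two lens spaces.

Hence $\mu$ is not a boundary slope. Only torus knots and cables have surgeries that are connected sums of two lens spaces [Gre], so $K$ has no reducible surgery. By geometrization, every exceptional slope is therefore toroidal or small Seifert.

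**Lemma 2.1.** *A small Seifert slope $\gamma$ is not a strict boundary slope.*

*Proof.* If $\gamma\ne\lambda$, then $M(\gamma)$ has finite homology, so it is irreducible and not Haken, and the quoted theorem applies.

For $\gamma=\lambda$, we adapt the argument of [CGLS, §2]. Here $M(\lambda)$ fibers over the circle, and its connected incompressible surfaces are horizontal, hence nonseparating. The knot $K$ is fibered by [Gab]. Suppose $S$ is a connected essential surface of slope $\lambda$ that is not a fiber, chosen with $|\partial S|$ minimal. Then $|\partial S|\geq 2$. No fiber is disjoint from $S$. So by minimality, no essential surface disjoint from $S$ has a nonempty boundary with fewer components.

If $S$ were nonseparating, two adjacent boundary components would be oppositely oriented. Tubing a parallel copy of $S$ along these and compressing would give such a surface. Thus $S$ separates.

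Let $V$ be one side of $S$, and let $J_1,\dots,J_k$ be the cores of the annuli $V\cap\partial M$. For a proper subset $\mathcal J$ of these curves, compress $\partial V\setminus\mathcal J$ into $V$ as far as possible. By minimality and smallness, only spheres and annuli parallel into $V\cap\partial M$ remain. Thus $V$ is a handlebody, and $\mathcal J$ consists of longitudes of solid torus summands of $V$. Since $S$ is connected, $V$ has genus at least $k$.

Let $V_i$ be $V$ with 2-handles attached along $J_1,\dots,J_i$, and set $\Sigma_i=\partial V_i\setminus(J_{i+1}\cup\dots\cup J_k)$. For $i<k$, the previous paragraph shows that $V_i$ is a handlebody in which $\Sigma_i\cup J_{i+1}$ compresses.

Now recall the handle addition lemma [CG, Wu]. If a compressible surface in the boundary of an irreducible manifold becomes incompressible on deleting a curve, then attaching a 2-handle along that curve makes it incompressible or a sphere. As $\Sigma_0=S$ is incompressible, induction shows that the capped-off surface $\Sigma_k$ is incompressible in $V_k$ or is a sphere. The same holds on the other side of $S$.

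The first case gives a separating incompressible surface in $M(\lambda)$, which is impossible. In the second, $V_{k-1}$ is a solid torus and $J_k$ is an essential curve other than its meridian. Both sides are then rational homology balls, contradicting $b_1(M(\lambda))=1$. ∎

### 2.2 The character curve

Set $G=\mathrm{SL}_2(\mathbb C)$ and $\mathfrak g=\mathfrak{sl}_2(\mathbb C)$. Let $X$ be the closure of the irreducible characters of $\pi$, and let $X_{\mathbb R}$ be its set of real-valued characters. Since $M$ is small, $X$ is a curve [CCGLS, §2.4].

By Burde and de Rham, there is a nonabelian reducible representation with meridian eigenvalue $m$ exactly when $m^2$ is a root of the Alexander polynomial. Every reducible character in $X$ is of this kind [CCGLS, §6]. There are thus finitely many, and they have $m\ne\pm1$. As $\mu$ normally generates $\pi$, we get $\rho(\mu)\ne\pm I$ whenever the character of $\rho$ is in $X$.

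For $\alpha\in P$, put
$$c_\alpha=\tfrac12\operatorname{tr}\rho(\alpha),\qquad H=\rho(\mu)-c_\mu I,\qquad u=c_\mu^2-1 .$$
Then $H\ne0$ and $H^2=uI$. Since $\rho(\alpha)$ commutes with $H$, we can write
$$\rho(\alpha)=c_\alpha I+F_\alpha H .$$
This defines a regular function $F_\alpha$ on $X$. It is real on $X_{\mathbb R}$, and it vanishes exactly where $\rho(\alpha)=\pm I$. If $u\neq0$ and $e_\alpha$ is the eigenvalue of $\rho(\alpha)$ on a common eigenline, then
$$F_\alpha=\frac{e_\alpha-e_\alpha^{-1}}{e_\mu-e_\mu^{-1}}. \tag{2.1}$$

Let $x$ be an ideal point of $X$. Since $M$ is small and $\mu$ is not a boundary slope, $c_\mu$ has a pole at $x$. So the $e_\alpha$ are meromorphic near $x$, and we choose the eigenline for which $e_\mu$ has a pole. Define a homomorphism $v_x\colon P\to\mathbb Z$ by $v_x(\alpha)=-\operatorname{ord}_xe_\alpha$. We need two facts:

* The kernel of $v_x$ is generated by a strict boundary slope [CGLS, §§1.2–1.4].
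* For $\alpha$ in this kernel, $e_\alpha(x)$ is a root of unity [CCGLS, §5.7].

## 3. The cycle of real characters

Away from finitely many points, $X_{\mathbb R}$ is a finite union of open arcs. A *half-branch* at a point is a germ of such an arc leaving that point. Given a 1-chain $w$ carried by the arcs, $w_b$ denotes its multiplicity on the half-branch $b$, oriented outward.

**Theorem 3.1.** *There are positive integers $n_C$, one for each irreducible component $C$ of $X$, and an integral 1-chain $w$ on $X_{\mathbb R}$ such that:*

1. *The multiplicity of $w$ on an arc in $C$ is at most $n_C$ in absolute value.*
2. *At each point of $X_{\mathbb R}$, the sum of the $w_b$ over all half-branches is zero.*

### 3.1 Removing one equation

Fix a Wirtinger presentation $\langle x_1,\dots,x_n\mid r_1,\dots,r_{n-1}\rangle$ with $x_1=\mu$. Its 2-complex is simple homotopy equivalent to the aspherical manifold $M$. In the free group, there is an identity
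$$x_1\lambda x_1^{-1}\lambda^{-1}=\prod_k g_k\,r_{j_k}^{\epsilon_k}\,g_k^{-1}.$$
Each relator has total exponent zero in this product, because the abelianized relators are linearly independent. For $x\in G^n$ and $v\in G^{n-1}$, set
$$\Phi(x,v)=\operatorname{tr}\Big(x_1^{-1}\prod_k g_k(x)\,v_{j_k}^{\epsilon_k}\,g_k(x)^{-1}\Big)-\operatorname{tr}x_1 .$$
This function is conjugation invariant, and $\Phi(x,1)=\Phi(x,r(x))=0$. It also vanishes when all its arguments are upper triangular, or all are lower triangular. Let $\sigma_x\colon\mathfrak g^{n-1}\to\mathbb C$ be its derivative in $v$ at $v=1$.

**Lemma 3.2.** *If $\rho$ is a representation with $H^0(M;\mathfrak g)=0$, then $\sigma_\rho\neq0$.*

*Proof.* View $\mathfrak g^{n-1}$ as the twisted 2-cochains of $M$. Then $\sigma_\rho$ restricts a cochain to $\partial M$ and pairs it with the invariant vector $-H\neq0$ using the trace form. This pairing is a nonzero functional on $H^2(\partial M;\mathfrak g)$. The restriction from $H^2(M;\mathfrak g)$ is onto, since its cokernel lies in $H^3(M,\partial M;\mathfrak g)\cong H^0(M;\mathfrak g)^*=0$. ∎

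Let $A$ be the complex manifold of irreducible $n$-tuples in $G$ modulo conjugation. It has dimension $N=3n-3$. Near the irreducible part of $X$, the hypersurface $\{\Phi=0\}$ descends to a family over $A$ with two sections, $v=1$ and $v=r(x)$. By Lemma 3.2 this family is smooth along $v=1$, and its vertical tangent bundle $E=\ker\sigma$ has rank $N-1$. The two sections meet exactly along $X$. In fiber coordinates centered on the first, the second is a section $f$ of $E$ with zero set $X$.

A real volume form on $\mathfrak g$ gives invariant volume forms on $G$ and $\mathrm{PGL}_2(\mathbb C)$, and hence one on $A$. Dividing the volume form of $\mathfrak g^{n-1}$ by $\sigma$ gives one on $E$. Their ratio is a nowhere zero holomorphic section
$$\Theta\quad\text{of}\quad\det T^*A\otimes\det E .$$
Complex conjugation acts on all these objects and preserves $\Theta$. So along the real locus $A_{\mathbb R}$, the section $\Theta$ orients $TA_{\mathbb R}\oplus E_{\mathbb R}$.

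### 3.2 Multiplicities

Let $\chi$ be a generic point of a component $C$, and let $\phi$ be a holomorphic function on $A$ near $\chi$ that restricts to a coordinate on $C$. Define $n_C$ to be the complex local degree of $(\phi,f)$ at $\chi$.

If $\chi$ is a generic point of a real arc, take $\phi$ real. The multiplicity of $w$, in the direction of increasing $\phi$, is the local degree of $(\phi,f)$ on $A_{\mathbb R}$. Counting the preimages of a nearby real regular value proves Theorem 3.1(1).

Where $f$ is a submersion, $\Theta$ induces a nowhere zero holomorphic 1-form $\omega$ on $X$. There $n_C=1$, and, with a fixed choice of sign convention, $w$ has multiplicity one in the direction where $\omega>0$.

Now take a small closed ball about an irreducible point of $X_{\mathbb R}$, and perturb $f$ to be transverse to zero. Its zero set in the ball becomes a compact oriented 1-manifold. The signed number of endpoints is both $\sum_b w_b$ and zero. This proves Theorem 3.1(2) at irreducible points, and shows that the multiplicity is constant along arcs.

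### 3.3 Reducible characters

Let $\chi_0\in X_{\mathbb R}$ be reducible, with meridian eigenvalue $m_0$. Then $m_0\neq\pm1$ is real or lies on the unit circle. Following [DR], we resolve $\chi_0$ using the family of groups
$$U_t=\{(a,b,b',d): ad+t\,bb'=1\},\qquad (a,b,b',d)\longmapsto\begin{pmatrix}a&b\\-tb'&d\end{pmatrix}.$$
For $t\ne0$ this map identifies $U_t$ with $G$. The group law is polynomial in $t$, and so extends to $t=0$.

Consider tuples $(t;x_1,\dots,x_n)$ with $x_j=(a_j,b_j,b'_j,d_j)\in U_t$. We require that $x_1=(m,0,0,m^{-1})$ with $m$ near $m_0$, and that the vectors $b=(b_j)$ and $b'=(b'_j)$ are both nonzero. Let $\hat A$ be the quotient of this set by
$$(t,b,b')\mapsto\big(t/(zz'),\,zb,\,z'b'\big),\qquad z,z'\in\mathbb C^\times .$$
It is a complex manifold of dimension $N$, and its part with $t\ne0$ is an open subset of $A$. We also let each $v_j$ range over $U_t$. At $t=0$ all the matrices are upper triangular, so $\Phi/t$ is holomorphic. Its zero set contains both sections $v=1$ and $v=r(x)$.

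**Lemma 3.3.** *Near any point of $\hat A$ with $t=0$ and $r(x)=1$, the family $\{\Phi/t=0\}$ is smooth along $v=1$, and $\Theta$ extends holomorphically without zeros.*

*Proof.* At such a point, the matrices $x_j^-=\left(\begin{smallmatrix}a_j&0\\-b'_j&d_j\end{smallmatrix}\right)$ define a nonabelian representation with $m\neq\pm1$. So $\sigma_{x^-}\ne0$ by Lemma 3.2. Since $\sigma_{x^-}$ vanishes on lower triangular vectors, it is nonzero on some strictly upper triangular $\xi\in\mathfrak g^{n-1}$.

By invariance under diagonal conjugation, each monomial of $\sigma_x(\xi)$ contains one more lower-left entry of $x$ than upper-right entries. Hence $\sigma_x(\xi)=t\,\sigma_{x^-}(\xi)+O(t^2)$. So $\Phi/t$ has nonzero derivative in $v$, which is the first claim.

For the second, work in a chart where one $b_k$ and one $b'_l$ equal $1$. Near our point, the invariant form on $G$ is a unit times the product of the differentials of the two off-diagonal entries and one diagonal entry. The lower-left entries of $x_2,\dots,x_n$ are $-t$ for $j=l$ and $-tb_j'$ otherwise. As $m\neq\pm1$, the volume form on $A$ vanishes to order exactly $n-2$ along $t=0$.

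The volume form on the $n-1$ variables $v_j$ vanishes to order $n-1$. Dividing by $d\Phi=t\,d(\Phi/t)$ leaves order $n-2$ on $E$. The ratio $\Theta$ thus has order zero. ∎

*Proof of Theorem 3.1.* It remains to check (2) at $\chi_0$. Complex conjugation of characters extends to $\hat A$ and to the family over it. For real $m_0$, we conjugate every coordinate. For $|m_0|=1$, we use
$$(t;\,a,b,b',d)\mapsto(\bar t;\,\bar d,\bar b',\bar b,\bar a).$$
By Lemma 3.3, the orientation given by $\Theta$ extends across $t=0$ near the zeros of $f$ in $\hat A_{\mathbb R}$.

For small $\epsilon>0$, consider the compact subset of $\hat A_{\mathbb R}$ where
$$|m-m_0|^2+\sum_j\big(|a_j-m_0|^2+|d_j-m_0^{-1}|^2\big)+|t|^2|b|^2|b'|^2\le\epsilon .$$
A solution of $r(x)=1$ with $t=0$ gives a nonabelian reducible representation. It therefore has $m=m_0$, and the left-hand side vanishes there. So the solutions on the boundary of this set consist of one point on each half-branch of $X_{\mathbb R}$ at $\chi_0$. Perturbing $f$ as in Section 3.2 gives $\sum_b w_b=0$. ∎

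## 4. Signs at a Seifert filling

Let $Y=M(\gamma)$ be small Seifert. Our goal in this section is:

**Theorem 4.1.** *Each zero of $F_\gamma$ on $X$ is real and lies on a single branch of $X$. That branch has $n_C=1$, and $F_\gamma$ is a local coordinate on it. After possibly replacing $w$ by $-w$, the chain $w$ passes through every such zero with multiplicity one in the direction of increasing $c_\gamma F_\gamma$.*

Call a representation $\rho$ of $\pi$ *admissible* if $\rho(\gamma)=\pm I$ and $H^0(M;\mathfrak g)=0$. Its adjoint action then factors through $\pi_1(Y)$. Every zero of $F_\gamma$ is the character of an admissible representation, provided that at a reducible character we choose a nonabelian one.

We use two standard properties of Reidemeister torsion [Tur]. It is multiplicative in short exact sequences, up to a sign depending only on the dimensions of the chain and homology groups. Also, changing the cell structure on $Y$ changes the adjoint torsion by a sign that does not depend on $\rho$. The next two lemmas are versions, with control of signs, of computations by Freed [Fre] and Porti [Por].

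**Lemma 4.2.** *An admissible $\rho$ has real character and satisfies $H^*(Y;\mathfrak g)=0$. Its torsion $\tau(\rho)$ is a nonzero real number whose sign is independent of $\rho$.*

*Proof.* A cyclic group fixes a nonzero vector of $\mathfrak g$, so if $\rho$ exists then $Y$ has three exceptional fibers $z_1,z_2,z_3$. These generate $\pi_1(Y)$, and the regular fiber is $h=z_i^{p_i}$, where $p_i$ is the multiplicity of $z_i$.

The fixed set of a nontrivial element of $\operatorname{Ad}G$ is a line. If $h$ acted nontrivially, each $z_i$ would fix the same line as $h$, contradicting admissibility. So the action factors through the triangle group of the base. Its image is not cyclic, so each $z_i$ acts as a nontrivial rotation of finite order, say through the angle $2\varphi_i$. Up to signs, $\rho(\pi)$ is generated by two matrices which, like their product, have finite order and hence real trace. So the character of $\rho$ is real.

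Give the base a cell structure with the three cone points as vertices, two edges, and one face. Over each cell, $Y$ has one horizontal cell and one vertical cell of the next dimension.

In the twisted chain complex, the summands $(\operatorname{Ad}z_i-1)\mathfrak g$ on the vertices and on the exceptional fibers form an acyclic subcomplex. Its torsion is $\big(\prod4\sin^2\varphi_i\big)^{\pm1}$. As $h$ acts trivially, the vertical cells form a subcomplex $D'$ of what remains. The quotient by $D'$ is the orbifold complex
$$D\colon\quad \mathfrak g\longrightarrow\mathfrak g^2\longrightarrow\bigoplus_i\mathfrak g/(\operatorname{Ad}z_i-1)\mathfrak g .$$
Its outer homology groups are the invariants and coinvariants of $\mathfrak g$, which vanish. The dimensions are $3,6,3$, so $D$ is acyclic.

The complex $D'$ is $D$ shifted by one degree, with its last map multiplied by $p_i$ on the $i$th summand. Their torsions therefore cancel, except for a factor $(p_1p_2p_3)^{\pm1}$. So $\tau(\rho)$ is a positive number times a sign depending only on the cell structure. ∎

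For a reducible admissible $\rho$, we use in place of $A$ the manifold $A'$ of tuples with $x_1$ diagonal and $b\neq0$, modulo diagonal conjugation. Here $b$ is the vector of upper-right entries, and the eigenvalue of $x_1$ is taken near that of $\rho(\mu)$. The definitions of $f$, $\Theta$, and $\omega$ apply to $A'$ unchanged, and they agree with the earlier ones at irreducible points.

**Lemma 4.3.** *At an admissible $\rho$, the section $f$ is a submersion, $F_\gamma$ is a coordinate on its zero set, and the sign of the nonzero real number $c_\gamma\,dF_\gamma/\omega$ is independent of $\rho$.*

*Proof.* Complete $\gamma$ to a basis $\gamma,\delta$ of $P$. Since $\rho(\mu)\ne\pm I$, we have $F_\delta\ne0$. Adding a 2-cell and a 3-cell to the Wirtinger complex gives the cochain complex of $Y$:
$$\mathfrak g\to\mathfrak g^n\to\mathfrak g^{n-1}\oplus\mathfrak g\to\mathfrak g .$$
On the new summand, the last map is $\pm(\operatorname{Ad}\rho(\delta)-1)$. This has kernel $\mathbb CH$ and image $H^\perp$.

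Let $D_1$ be the subcomplex $\mathfrak g\to H^\perp$ in degrees 2 and 3. Identify $\mathfrak g/H^\perp$ with $\mathbb C$ by pairing with $H$. The quotient complex is then
$$D_2\colon\quad\mathfrak g\to\mathfrak g^n\to\mathfrak g^{n-1}\xrightarrow{\ \pm\sigma\ }\mathbb C .$$
By Lemma 4.2, the connecting map $H^1(D_2)\to H^2(D_1)=\mathbb CH$ is an isomorphism, and there is no other cohomology. As $H^1(D_2)=\ker df$, the section $f$ is a submersion. The connecting map is the logarithmic derivative of $\rho(\gamma)=c_\gamma I+F_\gamma H$, namely $\xi\mapsto c_\gamma\,dF_\gamma(\xi)H$. Hence $F_\gamma$ is a coordinate.

With cohomology basis $\xi$, the torsion of $D_2$ is $\omega(\xi)^{\pm1}$ up to a fixed sign, by the definition of $\omega$. With basis $H$, the torsion of $D_1$ is $(2F_\delta^2)^{\pm1}$ up to a fixed sign. Indeed, for $u\ne0$, the determinant of $\operatorname{Ad}\rho(\delta)-1$ on $H^\perp$ is $-4uF_\delta^2$, and the normalization of volumes divides this by $\operatorname{tr}H^2=2u$. The case $u=0$ follows by continuity.

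Multiplicativity now gives
$$c_\gamma\,dF_\gamma/\omega=\pm\,(2F_\delta^2)^{i}\,\tau(\rho)^{j},$$
where the sign and the exponents $i,j\in\{\pm1\}$ do not depend on $\rho$. Since $F_\delta$ is real, Lemma 4.2 finishes the proof. ∎

*Proof of Theorem 4.1.* For irreducible zeros, this is immediate from Lemmas 4.2 and 4.3.

Let $\chi_0$ be a reducible zero. The representations in $A'$ with character $\chi_0$ form a nonempty projective space on which $F_\gamma$ vanishes. By Lemma 4.3, this space is a single point $\rho_0$, lying on a smooth curve of representations. The nearby points of that curve are irreducible.

Conversely, suppose irreducible characters converge to $\chi_0$. Normalize their representatives in $A'$ so that $|b|=1$. Each product of an upper-right and a lower-left entry is determined by traces and tends to zero. So the lower-left entries tend to zero, and the representatives converge to $\rho_0$.

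Hence $X$ has one branch at $\chi_0$, parametrized by $F_\gamma$. It is real because $\chi_0$ is. Lemma 4.3 gives its orientation. ∎

## 5. Comparing the real and complex counts

We now prove the main technical result.

**Theorem 5.1.** *Let $\gamma,\nu$ be a basis of $P$ with $M(\gamma)$ small Seifert, and set $\alpha_\pm=\gamma\pm\nu$. Suppose that no class $\gamma+s\nu$ with $-1<s<1$ has a strict boundary slope. Then neither $M(\alpha_+)$ nor $M(\alpha_-)$ is hyperbolic.*

For any quantity $g_\alpha$ depending on $\alpha\in P$, write
$$\nabla g=g_{\alpha_+}+g_{\alpha_-}-2g_\gamma .$$
Discard the components of $X$ on which $F_{\alpha_+}$ or $F_{\alpha_-}$ vanishes identically, and let $\tilde X$ be the smooth projective model of the rest. Below, $x$ denotes an ideal point of $\tilde X$ and $y$ a finite one. We write $n_x$ and $n_y$ for the weights $n_C$ of their components. A real point of $\tilde X$ has two half-branches, and any other point has none. We choose the sign of $w$ as in Theorem 4.1.

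### 5.1 The complex count

At an ideal point $x$, our hypothesis says that $v_x$ has no zero on the open segment from $\alpha_-$ to $\alpha_+$. So $\nabla|v_x|=0$, and $v_x$ vanishes on at most one of $\alpha_\pm$. If it vanishes on $\alpha\in\{\alpha_+,\alpha_-\}$, put $k_x=\operatorname{ord}_x(e_\alpha-e_\alpha^{-1})\geq0$. Otherwise put $k_x=0$.

By (2.1), the pole order of $F_\alpha$ at $x$ is $|v_x(\alpha)|-v_x(\mu)$, reduced by $k_x$ when $v_x(\alpha)=0$. A meromorphic function has equally many zeros and poles, so
$$\sum_y n_y\,\nabla(\operatorname{ord}_yF)=-\sum_x n_xk_x. \tag{5.1}$$

### 5.2 The real count

Define a rotation number $\theta_\alpha\colon X_{\mathbb R}\to\mathbb R/2\mathbb Z$ as follows. Where $u<0$, choose the eigenline with $\operatorname{Im}e_\mu>0$, and write $e_\alpha=e^{i\pi\theta_\alpha}$. Where $u\ge0$, let $\theta_\alpha$ be $0$ or $1$ according as $c_\alpha$ is positive or negative. This function is continuous on $X_{\mathbb R}$ and additive in $\alpha$.

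With braces denoting the fractional part, set
$$B_\alpha=\begin{cases}0&\text{if }F_\alpha=0,\\ \tfrac12-\{\theta_\alpha\}&\text{if }F_\alpha\neq0\text{ and }u<0,\\ \tfrac12\operatorname{sign}(c_\alpha F_\alpha)&\text{if }F_\alpha\neq0\text{ and }u\ge0.\end{cases}$$
For $u<0$ we have $F_\alpha=\sin\pi\theta_\alpha/\sin\pi\theta_\mu$, with positive denominator. It follows that $B_\alpha$ is continuous away from the zeros of $F_\alpha$, including where $u=0$. On that set $\theta_\alpha+B_\alpha$ is a half-integer, so it is locally constant.

Let $B_\alpha(b)$ be the limit of $B_\alpha$ along a half-branch $b$. For $b$ at a finite point $y$, we have
$$B_\alpha(b)=B_\alpha(y)+\tfrac12s_\alpha(b).$$
Here $s_\alpha(b)$ is the sign of $c_\alpha F_\alpha$ on $b$ if $F_\alpha(y)=0$, and is zero otherwise.

Cut the real locus of $\tilde X$ into arcs on which $w$ is constant and none of the three functions $F_\alpha$ vanishes. Along each arc, the change in $\theta_\alpha$ is minus the change in $B_\alpha$. Summing over the half-branches at the ends of all the arcs gives $\sum_bw_bB_\alpha(b)=\int_wd\theta_\alpha$. The right-hand side is additive in $\alpha$, and so
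$$\sum_b w_b\,\nabla B(b)=0. \tag{5.2}$$

### 5.3 Local inequalities

For a finite point $y$, define
$$\partial_y=\sum_{b\text{ at }y}w_b,\qquad d_\alpha(y)=n_y\operatorname{ord}_yF_\alpha-\tfrac12\sum_{b\text{ at }y}w_b\,s_\alpha(b).$$
Thus $d_\alpha(y)$ is the local difference between the complex and real counts. It is zero unless $F_\alpha(y)=0$, and it is positive at a non-real zero. Theorem 4.1 says that $d_\gamma$ vanishes identically.

**Lemma 5.2.** *If $F_\alpha(y)=0$, then $d_\alpha(y)\ge\frac12|\partial_y|$.*

*Proof.* We may assume $y$ is real, with outgoing multiplicities $w_1,w_2$. If the zero has odd order, the two signs $s_\alpha(b)$ are opposite, and
$$\tfrac12|w_1-w_2|+\tfrac12|w_1+w_2|=\max|w_i|\le n_y .$$
If it has even order, the signs agree, and $|w_1+w_2|\le2n_y\leq n_y\operatorname{ord}_yF_\alpha$. ∎

**Lemma 5.3.** *If $F_{\alpha_+}$ or $F_{\alpha_-}$ vanishes at a real point $y$, then $|\nabla B(y)|\le\frac12$.*

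*Proof.* Say $F_{\alpha_-}(y)=0$. Then $\rho(\alpha_+)=\pm\rho(\gamma)^2$. Also $F_\gamma(y)\ne0$, since $\gamma$ and $\alpha_-$ generate $P$. If $u\ge0$, then $B_{\alpha_+}=B_\gamma=\pm\frac12$, which gives the claim. If $u<0$, then $\theta_{\alpha_+}\equiv2\theta_\gamma \pmod 1$. So $B_{\alpha_+}-2B_\gamma$ is $-\frac12$, $0$, or $\frac12$ according as $\{\theta_\gamma\}$ is less than, equal to, or greater than $\frac12$. ∎

**Lemma 5.4.** *At each ideal point $x$, we have $\sum_{b\text{ at }x}w_b\nabla B(b)\le n_xk_x$.*

*Proof.* We may assume $x$ is real. On its half-branches the $e_\alpha$ are real and $|e_\mu|>1$. By (2.1),
$$B_\alpha=\tfrac12\operatorname{sign}(e_\mu)\operatorname{sign}\log|e_\alpha| .$$
If $v_x$ is nonzero on both of $\alpha_\pm$, then the three values $B_\alpha(b)$ agree and the sum is zero.

Otherwise, let $\alpha$ be the one with $v_x(\alpha)=0$. Then $|\nabla B(b)|$ is $0$ or $1$, according as the sign of $\log|e_\alpha|$ on $b$ agrees with that of $v_x(\gamma)$ or not. Now $e_\alpha(x)$ is a real root of unity, so $k_x\geq1$, and $\log|e_\alpha|$ vanishes to order $k_x$. If $k_x$ is odd, exactly one half-branch disagrees. If $k_x$ is even, at most $2\le k_x$ do. Each contributes at most $n_x$. ∎

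*Proof of Theorem 5.1.* Combining (5.1) and (5.2) with $d_\gamma=0$ gives
$$\sum_y\big(d_{\alpha_+}(y)+d_{\alpha_-}(y)\big)=\sum_y\partial_y\nabla B(y)+\sum_x\Big(\sum_{b\text{ at }x}w_b\nabla B(b)-n_xk_x\Big).$$
The last sum is at most zero by Lemma 5.4.

Let $Z$ be the set of real finite points of $\tilde X$ whose character also lies on a discarded component. The value $\nabla B(y)$ depends only on the character of $y$. So by Theorem 3.1(2), the points outside $Z$ contribute zero in total to $\sum_y\partial_y\nabla B(y)$.

At a point of $Z$, one of $F_{\alpha_\pm}$ vanishes. Lemmas 5.2 and 5.3 then give
$$\partial_y\nabla B(y)\le\tfrac12|\partial_y|\le d_{\alpha_+}(y)+d_{\alpha_-}(y).$$
As every $d_\alpha(y)$ is nonnegative, we conclude that $d_{\alpha_\pm}$ vanish outside $Z$. In particular, $F_{\alpha_+}$ and $F_{\alpha_-}$ have no non-real finite zeros on $\tilde X$.

Suppose that $M(\alpha_+)$ is hyperbolic. A lift of its holonomy to $G$ gives a non-real character $\chi\in X$ with $F_{\alpha_+}(\chi)=0$. By local rigidity, $F_{\alpha_+}$ does not vanish identically on any component through $\chi$.

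Neither does $F_{\alpha_-}$. Indeed, the image of $P$ in the torsion-free group $\pi_1(M(\alpha_+))$ is nontrivial and is generated by $\gamma$. The image of $\alpha_-$ is that of $2\gamma$, so $F_{\alpha_-}(\chi)\ne0$.

Thus $\chi$ gives a non-real zero of $F_{\alpha_+}$ on $\tilde X$, a contradiction. The argument for $\alpha_-$ is the same. ∎

## 6. Applications to exceptional slopes

*Proof of Theorem 1.2.* Apply Theorem 5.1 with $\gamma=r\mu+\lambda$ and $\nu=\mu$. If one of $r\pm1$ is not exceptional, there is a strict boundary slope in $(r-1,r+1)$. By Lemma 2.1 it is not $r$, so it is not an integer. ∎

To treat a non-integral slope $r$, write its class as $\gamma=\delta_1+\delta_2$, where $\delta_1<r<\delta_2$ are its Farey parents. Their slopes lie in $[\lfloor r\rfloor,\lceil r\rceil]$. Taking $\nu=\delta_1$ in Theorem 5.1 gives:

**Lemma 6.1.** *If a non-integral slope $r$ is small Seifert, then either there is a boundary slope in $(\lfloor r\rfloor,\lceil r\rceil)$, or both $\delta_2$ and $\gamma+\delta_1$ are exceptional.*

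*Proof of Theorem 1.1.* There are finitely many exceptional slopes; let $r$ be the greatest. We claim there is an NIT slope $b$ with $r\le\lceil b\rceil$.

If $r$ is toroidal, take $b=r$. Otherwise $r$ is small Seifert by Section 2.1. If $r$ is an integer, then $r+1$ is not exceptional, and Theorem 1.2 gives a non-integral boundary slope $b>r-1$. If $r$ is not an integer, then $\delta_2$ is not exceptional, and Lemma 6.1 gives a non-integral boundary slope $b>\lfloor r\rfloor$. This proves the claim.

Applying the claim to the mirror of $K$ handles the least exceptional slope. Now let $b_1$ and $b_2$ be the least and greatest NIT slopes. ∎

Corollary 1.3 follows, since $r_m\le b_1\le b_2\le r_M$.

*Proof of Corollary 1.4.* Suppose there is a non-integral exceptional slope, and choose one with the largest denominator. It is not a boundary slope, so it is small Seifert. By Lemma 6.1, the slope $\gamma+\delta_1$ is exceptional. This has a larger denominator, a contradiction.

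Finally, by Theorem 1.2, both neighbors of a small Seifert integer are exceptional. So each end of a maximal run is toroidal. ∎
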